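\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Oper}{\Omega^{\mathrm{per}}}
\newcommand{\OSch}{\Omega^{\mathrm{Sch}}}
\newcommand{\dAW}{d_{\mathrm{AW}}}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\step}[2]{\par\smallskip\noindent\underline{\textbf{Step #1}: #2}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Computing spectra of periodic operators with step functions}
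\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Ben-Artzi, Marletta and R\"osler that
a single algorithm computes the spectrum of every Schr\"odinger operator on
$\R^d$ with a complex periodic $W^{1,p}$ potential, $p>d$, and encloses it with
a guaranteed error when the norm of the potential is bounded \emph{a priori}.
The potential and the symbol of $(1-\Delta)^{-1/2}$ are both replaced by step
functions. This leaves finitely many finite matrices, and the entire
discretization error is controlled by one estimate in operator norm. Short
proofs are also given of the two companion theorems, on periodic banded
matrices and on potentials with one singular point.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This note concerns the computation of the spectrum of a periodic operator from
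finitely many matrix entries, or finitely many values of the potential, at a
time. We give simpler proofs of the three theorems of Ben-Artzi, Marletta and
R\"osler \cite{BMR}, stated below with explicit error bounds. The central one
is Theorem \ref{thm:sch}. Convergence refers to the Hausdorff distance $\dH$
for matrices and to the Attouch-Wets distance $\dAW$ for Schr\"odinger
operators.

\begin{theorem}[Banded matrices]\label{thm:mat}
Let $\Oper_{N,b}$ consist of the operators on $\ell^2(\Z)$ whose matrices
satisfy $A_{i+N,j+N}=A_{ij}$ for all $i,j$ and $A_{ij}=0$ for $|i-j|>b$, and
let $\Oper=\bigcup_{N,b}\Oper_{N,b}$.
\begin{enumerate}[(i)]
\item There are algorithms $\Gamma_n$ with $\Gamma_n(A)\to\sigma(A)$ for all
$A\in\Oper$.
\item There are algorithms $\Gamma_n^{N,b}$ with
$\dH(\Gamma_n^{N,b}(A),\sigma(A))\le 1/n$ for all $A\in\Oper_{N,b}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Schr\"odinger: one limit]\label{thm:sch}
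For $d\in\N$, $p>d$ and $M>0$ let
\[
\OSch_{p,M}:=\{V:\R^d\to\C \mid V\text{ is $\Z^d$-periodic},\
\|V\|_{W^{1,p}((0,1)^d)}\le M\},
\]
and let $\OSch=\bigcup_{p>d,\,M>0}\OSch_{p,M}$. There are algorithms $\Gamma_n$,
independent of $p$ and $M$, whose outputs are finite sets and which satisfy the
following.
\begin{enumerate}[(i)]
\item $\Gamma_n(V)\to\sigma(-\Delta+V)$ for all $V\in\OSch$.
\item If $V\in\OSch_{p,M}$ and
\begin{equation}\label{eq:n0}
n\ge n_0:=200\,d\,(M+3)(1-d/p)^{-4},
\end{equation}
then every $\lambda\in\sigma(-\Delta+V)$ with $|\re\lambda|,|\im\lambda|\le n$
lies within $1/n$ of $\Gamma_n(V)$. Moreover, these algorithms place the
problem for $\OSch_{p,M}$ in the class $\Pi_1$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Schr\"odinger: two limits]\label{thm:two}
For $x_0\in[0,1]$ let $\OSch_{x_0}$ consist of the $1$-periodic $V:\R\to\R$ with
$V(x_0)=0$ and
$V|_{[0,1]}\in L^2([0,1])\cap C^\infty([0,1]\setminus\{x_0\})$.
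No sequence of algorithms converges to $\sigma(-\partial_x^2+V)$ for all
$V\in\OSch_{x_0}$, but a tower of algorithms of height two does.
\end{theorem}

\subsection{The Solvability Complexity Index Hierarchy}
The Solvability Complexity Index (SCI) of Hansen \cite{Hansen} counts the
successive limits that a computation needs, and the hierarchy of \cite{AHS}
also records which error bounds are available. In that notation the theorems
read
\[
\Oper,\ \OSch\in\Delta_2,\qquad \Oper_{N,b}\in\Delta_1,\qquad
\OSch_{p,M}\in\Pi_1,\qquad \OSch_{x_0}\in\Delta_3\setminus\Delta_2 .
\]

\subsection{Periodic Operators and Earlier Methods}
In \cite{BMR}, Theorem \ref{thm:sch} is proved by locating the zeros of a
regularized determinant in each Floquet-Bloch fibre. That route needs Schatten
norm estimates for the size, the parameter dependence, the truncation and the
quadrature of a Birman-Schwinger operator, together with a continuity theorem
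for infinite determinants. The operator has poles at the free eigenvalues, so a
second, shifted algorithm is run beside the first. A final modification removes
the dependence on $p$.

We work instead on all of $\R^d$ with the bounded operator
\[
S(z)=I+R(V-z-1)R,\qquad R=(1-\Delta)^{-1/2},
\]
which is affine in $z$ and fails to be invertible exactly on the spectrum. We
replace $V$ by a periodic step function and the symbol of $R$ by a compactly
supported step function. This samples the potential, truncates the frequencies
and discretizes the quasi-momentum at once, and the triangle inequality bounds
the error. The resulting operator is a direct sum of the identity and copies of
finitely many matrices, whose smallest singular values we test. Infinite
determinants, Schatten norm estimates and the second algorithm all disappear,
and the unbounded operator is never decomposed into fibres.

Several ingredients have precedents. Testing smallest singular values on a grid
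is standard in this field \cite{Hansen,AHS,CRH}. Our notation $\mu$ and the use
of its Lipschitz property follow Chandler-Wilde, Chonchaiya and Lindner
\cite{CCL}. The two works closest in method are \cite{Res}, where resonances
are found by thresholding the inverse norm of a discretized Birman-Schwinger
operator, and \cite{RT}, where R\"osler and Tretter obtain a $\Pi_1$ result for
the Klein-Gordon equation using the same two-sided weighting and a basis of
step functions in Fourier space. Both approximate compact operators. Here
$S(z)-I$ is in general not compact, and it is periodicity that makes the
computation finite. From \cite{BMR} we keep the use of Morrey's inequality, the
idea of exponentially fine sampling when $p$ is unknown, the first inequality
in \eqref{eq:det}, and the overall plan of Section \ref{sec:two}. No result of
these papers is used without proof.

\subsection*{Organization of the paper}
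Section \ref{sec:sci} fixes the definitions. Theorems \ref{thm:mat},
\ref{thm:sch} and \ref{thm:two} are proved in Sections \ref{sec:mat},
\ref{sec:sch} and \ref{sec:two}; Section \ref{sec:sch} does not depend on
Section \ref{sec:mat}. Appendix \ref{app} recalls the two distances.

\section{The Solvability Complexity Index Hierarchy}\label{sec:sci}

\subsection{Definitions}
We use the framework of \cite{AHS,BMR}.

\begin{de}[Problems and algorithms]
A \emph{computational problem} consists of a set $\Omega$ of inputs, a set
$\Lambda$ of functions $\Omega\to\C$ that may be read, a metric space
$(\mathcal M,d_{\mathcal M})$ and a map $\Xi:\Omega\to\mathcal M$. An
(arithmetic) \emph{algorithm} $\Gamma:\Omega\to\mathcal M$ reads finitely many
values $f(T)$, $f\in\Lambda$, of its input $T$, and obtains $\Gamma(T)$ from
them by finitely many arithmetic operations and comparisons. Any input that
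shares these values with $T$ leads to the same readings and the same output. A
\emph{tower of height $k$} is a family of algorithms with
$\lim_{n_k\to\infty}\cdots\lim_{n_1\to\infty}\Gamma_{n_1,\dots,n_k}(T)=\Xi(T)$
for all $T\in\Omega$.
\end{de}

\begin{de}[The classes]
A problem belongs to $\Delta_{k+1}$, $k\ge1$, if it has a tower of height $k$.
It belongs to $\Delta_1$, respectively $\Pi_1$, if it has a tower $(\Gamma_n)$
of height one and there are $\varepsilon_n\downarrow0$ such that for all $T$
and $n$:
\begin{itemize}
\item[$\Delta_1$:] $d_{\mathcal M}(\Gamma_n(T),\Xi(T))\le\varepsilon_n$;
\item[$\Pi_1$:] $\Xi(T)\subset X_n$ for some $X_n\in\mathcal M$ with
$d_{\mathcal M}(X_n,\Gamma_n(T))\le\varepsilon_n$.
\end{itemize}
\end{de}

Throughout, $\Xi$ is the spectrum and $\mathcal M$ is a space of non-empty
closed subsets of $\C$.

\subsection{A Test for Invertibility}
For a bounded operator $T$ on a Hilbert space put $\mu(T):=\|T^{-1}\|^{-1}$ if
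$T$ is invertible, and $\mu(T):=0$ otherwise. Then
\begin{equation}\label{eq:lip}
|\mu(T)-\mu(T')|\le\|T-T'\|.
\end{equation}
Indeed, $\mu(T')\ge\mu(T)-\|T-T'\|$ follows from the Neumann series when the
right-hand side is positive, and is trivial otherwise.

If $T$ is a square matrix, $\mu(T)$ is its smallest singular value. For $t>0$
we therefore have $\mu(T)>t$ if and only if $T^*T-t^2I$ is positive definite,
that is, has positive leading principal minors. So the inequality $\mu(T)\le t$
can be decided by finitely many arithmetic operations and comparisons.

\section{Banded Periodic Matrices}\label{sec:mat}

Here $\Lambda$ consists of the matrix entries, and $\mathcal M$ is the space of
non-empty compact subsets of $\C$ with the distance $\dH$.

\subsection{The Symbol and the Algorithm}
Let $A\in\Oper_{N,b}$, where $N$ need not be the least period. The blocks
$a_j:=(A_{k+jN,\,l})_{k,l=0}^{N-1}$ vanish for $|j|>b$. Fourier series identify
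$A$ with multiplication by the continuous function
$a(\zeta):=\sum_{|j|\le b}a_j\zeta^j$ on $L^2(\T;\C^N)$, where $\T$ is the unit
circle. Hence
\begin{equation}\label{eq:symbol}
\sigma(A)=\bigcup_{\zeta\in\T}\sigma(a(\zeta)).
\end{equation}
Bounding $\|a_j\|$ by the sum of the absolute values of the real and imaginary
parts of its entries, we compute a positive integer
$L\ge\sum_{|j|\le b}(1+|j|)\|a_j\|$. On $\T$ we have $\|a(\zeta)\|\le L$ and
$\|a(\zeta)-a(\zeta')\|\le L|\zeta-\zeta'|$.

\begin{de}[Matrix algorithm]\label{def:mat}
Put $\delta:=\frac12 n^{-N}(3L)^{1-N}$ and
\[
G:=\{z\in\delta(\Z+\ii\Z)\mid |z|\le2L\},\qquad
Z:=\Big\{\pm\frac{1+\ii t}{1-\ii t}\ \Big|\ t\in\tfrac{\delta}{L}\Z,\
|t|\le1\Big\}.
\]
Every point of $\T$ is within $\delta/L$ of the finite set $Z\subset\T$. Define
\[
\Gamma_n^{N,b}(A):=\{z\in G\mid \mu(a(\zeta)-z)\le2\delta
\text{ for some }\zeta\in Z\}.
\]
\end{de}

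\subsection{Proof of Theorem \ref{thm:mat}}
We begin with (ii). Let $\lambda\in\sigma(a(\zeta'))$ with $\zeta'\in\T$, so
that $|\lambda|\le L$. Choose $z\in G$ with $|z-\lambda|\le\delta\le1/n$ and
$\zeta\in Z$ with $|\zeta-\zeta'|\le\delta/L$. By \eqref{eq:lip},
$\mu(a(\zeta)-z)\le2\delta$, so $z\in\Gamma_n^{N,b}(A)$.

Conversely, let $z\in\Gamma_n^{N,b}(A)$ and take $\zeta$ as in the definition.
The modulus of a determinant is both the product of the moduli of the
eigenvalues and the product of the singular values. With \eqref{eq:symbol} this
gives
\begin{equation}\label{eq:det}
\dist(z,\sigma(A))^N\le|\det(a(\zeta)-z)|\le2\delta(3L)^{N-1}=n^{-N},
\end{equation}
which proves (ii).

For (i), take $\Gamma_n:=\Gamma_n^{n!,n}$. The recipe of Definition
\ref{def:mat} can be run on any matrix, and the first paragraph shows that its
output is never empty. If $A\in\Oper_{N,b}$ and $n\ge\max\{N,b\}$, then
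$A\in\Oper_{n!,n}$, so $\dH(\Gamma_n(A),\sigma(A))\le1/n$ by (ii). \qed

\section{Schr\"odinger Operators with Periodic Potentials}\label{sec:sch}

Now $\Lambda$ consists of the evaluations $V\mapsto V(x)$, the space
$\mathcal M$ consists of the non-empty closed subsets of $\C$ with the distance
$\dAW$ (see Remark \ref{rem:nonempty}), and $H=-\Delta+V$ has domain
$H^2(\R^d)$. On the open cube $(0,1)^d$ the potential is understood to be its
continuous representative. We take
$\|V\|_{W^{1,p}}=\|V\|_{L^p}+\sum_i\|\partial_iV\|_{L^p}$; for the other usual
norms, replace $M$ by $(d+1)M$ in \eqref{eq:n0}.

\subsection{Birman-Schwinger Principle}
Write $\hat u(\xi)=\int u(x)e^{-2\pi\ii x\cdot\xi}\,dx$. Then
$R=(1-\Delta)^{-1/2}$ is the Fourier multiplier with symbol
$r(\xi)=(1+4\pi^2|\xi|^2)^{-1/2}$, and $\|R\|=1$. Set
\[
S(z):=I+R(V-z-1)R,\qquad \gamma(z):=\mu(S(z)).
\]

\begin{lemma}[The spectrum as a zero set]\label{lem:BS}
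If $VR$ is bounded, in particular if $V$ is bounded, then $\gamma$ is
$1$-Lipschitz and $\sigma(H)=\{z\in\C\mid\gamma(z)=0\}$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:lip} and $S(z)-S(w)=(w-z)R^2$. For
bounded $X,Y$, the operator $I+XY$ is invertible if and only if $I+YX$ is,
because $(I+YX)^{-1}=I-Y(I+XY)^{-1}X$. With $X=R$ and $Y=(V-z-1)R$, we see that
$S(z)$ is invertible if and only if
\[
I+(V-z-1)R^2=(H-z)R^2
\]
is. Since $R^2:L^2(\R^d)\to H^2(\R^d)$ is an isomorphism, this means
$z\notin\sigma(H)$.
\end{proof}

\subsection{Approximation by Step Functions}
Let $m\in\N$ and tile $\R^d$ by the cubes $m^{-1}(j+[0,1)^d)$, $j\in\Z^d$. Let
$V_m$ be the periodic step function that on each cube equals the value of $V$
at its centre. With integer parts taken componentwise, put
\[
r_m(\xi):=\begin{cases}
r(\lfloor m\xi\rfloor/m), & \xi\in[-m,m)^d,\\
0, & \text{otherwise}.
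\end{cases}
\]
Let $R_m$ be the Fourier multiplier with symbol $r_m$, and define
\[
S_m(z):=I+R_m(V_m-z-1)R_m,\qquad \gamma_m(z):=\mu(S_m(z)).
\]

\begin{lemma}[Error bound]\label{lem:err}
Let $V\in\OSch_{p,M}$ and $\alpha:=1-d/p$. Then $\|V\|_\infty\le M/\alpha$ and
\[
|\gamma(z)-\gamma_m(z)|\le 9d\,(M/\alpha+|z|+1)\,m^{-\alpha}
\qquad(z\in\C).
\]
\end{lemma}

\begin{proof}
Morrey's inequality \cite[proof of Th.~9.12]{Brezis} states that, for an open
axis-parallel cube $C\subset(0,1)^d$ of side $h$ and any $x\in C$,
\[
\Big|V(x)-h^{-d}\int_CV\Big|\le
\frac{h^\alpha}{\alpha}\sum_{i=1}^d\|\partial_iV\|_{L^p(C)}.
\]
Taking $h=1$ gives $\|V\|_\infty\le M/\alpha$, and taking $h=1/m$ gives
$\|V-V_m\|_\infty\le2(M/\alpha)m^{-\alpha}$. Since $|\nabla r|\le\pi$ and
$r(\xi)\le(2\pi|\xi|)^{-1}$, we also have
$\|R-R_m\|=\|r-r_m\|_\infty\le\pi\sqrt d/m$. With $W:=V-z-1$,
\[
S(z)-S_m(z)=(R-R_m)WR+R_mW(R-R_m)+R_m(V-V_m)R_m .
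\]
As $\|R\|,\|R_m\|\le1$, the norm of this operator is at most
\[
2\pi\sqrt d\,(M/\alpha+|z|+1)\,m^{-1}+2(M/\alpha)\,m^{-\alpha}.
\]
Now use \eqref{eq:lip}, $\alpha\le1$ and $2\pi\sqrt d+2\le9d$.
\end{proof}

The Fourier coefficients
$c_j:=\int_{[0,1)^d}V_m(x)e^{-2\pi\ii j\cdot x}\,dx$ are fixed linear
combinations of the $m^d$ sampled values of $V$. Let $J_m:=\{-m,\dots,m-1\}^d$
and $\Theta_m:=\{0,\frac1m,\dots,\frac{m-1}m\}^d$. For $\theta\in\Theta_m$
define the finite matrix
\[
T_m(z,\theta):=\Big(\delta_{kl}+r(k+\theta)\,
\big(c_{k-l}-(z+1)\delta_{kl}\big)\,r(l+\theta)\Big)_{k,l\in J_m}.
\]

\begin{lemma}[Reduction to matrices]\label{lem:fin}
We have $\gamma_m(z)=\min\{1,\ \min_{\theta\in\Theta_m}\mu(T_m(z,\theta))\}$.
\end{lemma}

\begin{proof}
By Plancherel's theorem, $(\mathcal Uu)(\theta):=(\hat u(k+\theta))_{k\in\Z^d}$
defines a unitary map of $L^2(\R^d)$ onto $L^2([0,1)^d;\ell^2(\Z^d))$. It turns
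multiplication by $e^{2\pi\ii j\cdot x}$ into the shift $(y_k)\mapsto(y_{k-j})$.
It therefore turns multiplication by $V_m$ into the matrix
$(c_{k-l})_{k,l\in\Z^d}$, which does not depend on $\theta$. (To pass from
trigonometric polynomials to $V_m$, use its Fej\'er means, which converge
boundedly almost everywhere.) It turns $R_m$ into the diagonal matrix with
entries $r(k+\theta')$ for $k\in J_m$ and $0$ for $k\notin J_m$, where
$\theta':=\lfloor m\theta\rfloor/m$.

Thus $\mathcal US_m(z)\mathcal U^{-1}$ acts at $\theta$ as
$T_m(z,\theta')\oplus I$ on $\ell^2(J_m)\oplus\ell^2(\Z^d\setminus J_m)$. The
claim follows because $\theta'$ ranges over $\Theta_m$ and takes each value on
a set of positive measure.
\end{proof}

\subsection{The Algorithm}

\begin{de}[Schr\"odinger algorithm]\label{def:alg}
Let $Q_n:=\{z\in\C\mid|\re z|,|\im z|\le n\}$ and
$G_n:=Q_n\cap\frac1n(\Z+\ii\Z)$. Define
\[
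\Gamma_n(V):=\{z\in G_n\mid\gamma_{2^n}(z)\le2/n\}\ \cup\ (G_n\cap\partial Q_n).
\]
\end{de}

By Lemma \ref{lem:fin} and the test of Section \ref{sec:sci}, $\Gamma_n$ is an
arithmetic algorithm, and it involves neither $p$ nor $M$. The points on
$\partial Q_n$ mark the edge of the region searched. They keep the output
non-empty, and they escape to infinity as $n$ grows.

\subsection{Proof of Theorem \ref{thm:sch}}
Let $V\in\OSch$. Choose $p,M$ with $V\in\OSch_{p,M}$ and let $n\ge n_0$. We have
$|z|\le2n$ on $Q_n$, and $2^{\alpha n}\ge(\alpha n\log2)^3/6\ge(\alpha n)^3/20$.
So Lemma \ref{lem:err} gives
\begin{equation}\label{eq:key}
|\gamma(z)-\gamma_{2^n}(z)|\le\frac{180\,d\,(M+3)}{\alpha^4n^2}\le\frac1n
\qquad(z\in Q_n).
\end{equation}

\step{1}{no spectrum is missed.}
Let $\lambda\in\sigma(H)\cap Q_n$ and choose $z\in G_n$ with
$|z-\lambda|\le1/n$. Lemma \ref{lem:BS} gives $\gamma(z)\le1/n$. By
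\eqref{eq:key}, $\gamma_{2^n}(z)\le2/n$, so $z\in\Gamma_n(V)$. This is the
inclusion asserted in (ii).

\step{2}{convergence.}
Fix $w\in\C$. Step 1 gives
$\limsup_n\dist(w,\Gamma_n(V))\le\dist(w,\sigma(H))$. Let $D$ be any closed
disc centred at $w$ that misses $\sigma(H)$. By Lemma \ref{lem:BS},
$\min_D\gamma>0$. For large $n$ this minimum exceeds $3/n$ and $D$ lies in the
interior of $Q_n$, so $D\cap\Gamma_n(V)=\emptyset$ by \eqref{eq:key}. Hence
$\dist(w,\Gamma_n(V))\to\dist(w,\sigma(H))$, and Lemma \ref{lem:AW} proves (i).

\step{3}{the class $\Pi_1$.}
Put
\[
X_n:=\{z\in\C\mid\dist(z,\Gamma_n(V))\le1/n\}\ \cup\ \overline{\C\setminus Q_n}.
\]
By Step 1, $\sigma(H)\subset X_n$. The first set in this union contains
$\partial Q_n$, so for $w\in Q_n$ it contains a point of $X_n$ nearest to $w$.
Thus $0\le\dist(w,\Gamma_n(V))-\dist(w,X_n)\le1/n$ on $Q_n$, and
\eqref{eq:AW} yields $\dAW(X_n,\Gamma_n(V))\le1/n+2^{-n}$. For $n<n_0$ take
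$X_n=\C$ and $\varepsilon_n=1$. This completes the proof of (ii). \qed

\begin{remark}[Constants]
The entries of $T_m(z,\theta)-I$ are linear forms in $z+1$ and the samples.
Their coefficients involve $\pi$, square roots and roots of unity, as do those
in \cite{BMR}, and are independent of $V$ and $z$. If only rational constants
are admitted, round each coefficient to within $m^{-1}(2m^2)^{-d}$. This
changes $T_m(z,\theta)$ by at most $(\|V\|_\infty+|z|+1)/m$ in norm. The
constants $9$ and $180$ above become $10$ and $200$, which \eqref{eq:n0}
already allows for. No attempt has been made to optimize the constants or the
cost.
\end{remark}

\section{A Singular Point Requires Two Limits}\label{sec:two}

The setting is that of Section \ref{sec:sch} with $d=1$ and
$\Omega=\OSch_{x_0}$. Write $\|W\|_2:=\|W\|_{L^2(0,1)}$.

\subsection{A Relative Bound}

\begin{lemma}\label{lem:rel}
If $W$ is $1$-periodic and $\|W\|_2<\infty$, then $\|WR\|\le2\|W\|_2$.
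\end{lemma}

\begin{proof}
For $u\in H^1(\R)$ and any unit interval $J$,
\[
\sup_J|u|^2\le\int_J\big(|u|^2+2|u||u'|\big)\le2\int_J\big(|u|^2+|u'|^2\big).
\]
Summing over $J=[k,k+1]$ gives $\|Wu\|_{L^2(\R)}^2\le2\|W\|_2^2\|u\|_{H^1}^2$.
Finally, $R$ maps $L^2(\R)$ isometrically onto $H^1(\R)$.
\end{proof}

Consequently Lemma \ref{lem:BS} applies to every $V\in\OSch_{x_0}$, and
$H_V:=-\partial_x^2+V$ is selfadjoint on $H^2(\R)$ by the Kato-Rellich theorem.
In particular,
\begin{equation}\label{eq:minus1}
-1\in\sigma(H_V)\iff 0\in\sigma(I+RVR),
\end{equation}
and $I+RVR\ge\frac12I$ whenever $\|V\|_2\le\frac14$.

\subsection{Proof of Theorem \ref{thm:two}}\leavevmode

\step{1}{one limit is not enough.}
Suppose that algorithms $\Phi_n$ satisfy $\Phi_n(V)\to\sigma(H_V)$ for all
$V\in\OSch_{x_0}$. We construct indices $n_1<n_2<\cdots$, finite sets
$F_k\subset\R$ and smooth real periodic functions $w_k$ with $w_k(x_0)=0$ and
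$\|w_k\|_2\le2^{-k-2}$.

At stage $k$ let $U:=w_1+\dots+w_{k-1}$. Choose a smooth periodic
$\varphi\ge0$, not identically zero, that vanishes on
$\{x_0\}\cup F_1\cup\dots\cup F_{k-1}$ and whose restriction to $[0,1]$ is
supported in $(0,1)\cap(x_0-\frac1k,x_0+\frac1k)$. Consider the bottom of the
spectrum of the bounded selfadjoint operator $I+R(U-t\varphi)R$. It is
continuous in $t$. It is positive at $t=0$ because $\|U\|_2\le\frac14$, and
negative for large $t$ because $R\varphi R$ is non-negative and non-zero. Fix
$t$ at which it vanishes and put $U_k:=U-t\varphi\in\OSch_{x_0}$.

By \eqref{eq:minus1}, $-1\in\sigma(H_{U_k})$. So there is $n_k$, larger than
the earlier indices, with
\[
\dist(-1,\Phi_{n_k}(U_k))<1/k .
\]
Let $F_k$ be the set of points at which $\Phi_{n_k}$ reads $U_k$. Put
$w_k:=-t\varphi\psi$, where $\psi:\R\to[0,1]$ is smooth and periodic, equals
$1$ on $F_k$, and has support so small that $\|w_k\|_2\le2^{-k-2}$.

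The sum $V:=\sum_kw_k$ is locally finite on $[0,1]\setminus\{x_0\}$, vanishes
at $x_0$ and satisfies $\|V\|_2\le\frac14$. Hence $V\in\OSch_{x_0}$ and
$-1\notin\sigma(H_V)$. On $F_k$ we have $V=U_k$, since there $w_k=-t\varphi$
and all later terms vanish. Therefore $\Phi_{n_k}(V)=\Phi_{n_k}(U_k)$, and
$\dist(-1,\Phi_{n_k}(V))\to0$. By Lemma \ref{lem:AW} this contradicts
$\Phi_n(V)\to\sigma(H_V)$.

\step{2}{two limits are enough.}
Let $V\in\OSch_{x_0}$ and
\[
\chi_j(x):=\min\big\{1,\max\{0,\ j\dist(x,x_0+\Z)-1\}\big\}.
\]
Then $\chi_jV$ is periodic and Lipschitz, so it lies in $\OSch$, and its point
values are computable from those of $V$. With $\Gamma_n$ from Definition
\ref{def:alg}, put $\Gamma_{n,j}(V):=\Gamma_n(\chi_jV)$ and $H_j:=H_{\chi_jV}$.
Theorem \ref{thm:sch} gives $\lim_n\Gamma_{n,j}(V)=\sigma(H_j)$.

For $z\notin\R$ the operator $R^{-1}(H_V-z)^{-1}$ is bounded by the closed
graph theorem. The resolvent identity, Lemma \ref{lem:rel} and dominated
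convergence give
\[
\|(H_j-z)^{-1}-(H_V-z)^{-1}\|\le
\frac{2\|(1-\chi_j)V\|_2}{|\im z|}\,\|R^{-1}(H_V-z)^{-1}\|\to0 .
\]
For a selfadjoint operator the resolvent norm is the reciprocal of the distance
to the spectrum. So $\dist(z,\sigma(H_j))\to\dist(z,\sigma(H_V))$ for all
$z\notin\R$, and $\sigma(H_j)\to\sigma(H_V)$ by Lemma \ref{lem:AW}. \qed

\appendix

\section{The Hausdorff and Attouch-Wets Distances}\label{app}

For non-empty compact $X,Y\subset\C$, the Hausdorff distance $\dH(X,Y)$ is the
least $\varepsilon$ such that each set lies in the closed
$\varepsilon$-neighbourhood of the other. For non-empty closed $X,Y\subset\C$,
the Attouch-Wets distance is
\begin{equation}\label{eq:AW}
\dAW(X,Y):=\sum_{j=1}^\infty2^{-j}
\min\Big\{1,\ \sup_{|w|<j}|\dist(w,X)-\dist(w,Y)|\Big\}.
\end{equation}

\begin{lemma}\label{lem:AW}
If $\dAW(X_n,X)\to0$, then $\dist(w,X_n)\to\dist(w,X)$ for every $w\in\C$.
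Conversely, if the latter holds for a dense set of $w$, then $\dAW(X_n,X)\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:AW}, convergence in $\dAW$ is locally uniform convergence of the
distance functions. These are $1$-Lipschitz, so pointwise convergence on a
dense set implies locally uniform convergence.
\end{proof}

\begin{remark}\label{rem:nonempty}
The formulation of the problem in Section \ref{sec:sch} presupposes
$\sigma(H)\ne\emptyset$, as it does in \cite{BMR}. This is classical. Keldysh's
theorem \cite[Ch.~V, \S10]{GK} says that a bounded perturbation of a
selfadjoint operator with resolvent in some Schatten class has a complete
system of root vectors. So $-\Delta+V$ has an eigenfunction on $\R^d/\Z^d$, and
multiplying its periodic extension by ever wider smooth cutoffs gives a Weyl
sequence for $H$. This fact is used only to give a meaning to
$\dAW(\,\cdot\,,\sigma(H))$.
\end{remark}

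\end{document}
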